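\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lem}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem*{maintheorem}{Main Theorem}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\HH}{\mathbb{H}^3}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\FF}{\mathcal{F}}
\newcommand{\PSLC}{{\rm PSL}_2\CC}
\newcommand{\PGL}{{\rm PGL}_n\CC}
\newcommand{\Vol}{\operatorname{Vol}}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\tr}{\operatorname{tr}}

\title[Peripheral birationality on subvarieties]{Peripheral birationality on every subvariety through a Kleinian character}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $M$ be a compact oriented hyperbolizable $3$-manifold with boundary. Agol and Vargas Pallete proved that restriction to $\partial M$ is one-to-one on some dense Zariski open subset of the main component of the $\PSLC$-character variety. We show that this open set can be chosen to contain the character of every complete hyperbolic structure on the interior of $M$. The same holds for every adjoint complex simple group of type $A$, $B$, $C$ or $G_2$. The peripheral map is therefore birational onto its image on each irreducible subvariety through such a character. The proof rests on an asymptotic volume rigidity theorem that is valid in infinite volume.
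\end{abstract}

\maketitle

\section{Introduction}

How much of a representation of a $3$-manifold group can be recovered from the boundary? Let $M$ be a compact connected oriented $3$-manifold with nonempty boundary, whose interior admits a complete hyperbolic metric. For a complex reductive group $G$, restriction gives the \emph{peripheral map} $i_*:\chi(M,G)\to\chi(\partial M,G)$ of character varieties. For $G=\PSLC$, it is birational onto its image on the component containing the hyperbolic holonomy. This is due to Dunfield \cite{Dun} for one cusp, to Klaff and Tillmann \cite{KT} for several cusps, and to Agol and Vargas Pallete \cite{AVP} for convex co-compact manifolds. For $\PGL$ and cusped $M$, Guilloux \cite{Gui} reduced birationality to a conjecture on representations of almost maximal volume. Cases of that conjecture were proved by Francaviglia--Savini \cite{FS} and Savini \cite{Sav}.

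These birationality theorems concern a generic point of a whole component. They do not say where the peripheral map is one-to-one, so they give no information on a prescribed subvariety. We show that it is one-to-one on a single Zariski neighborhood of all complete hyperbolic structures, including those with accidental cusps or degenerate ends. This strengthens \cite{AVP} already for $\PSLC$, and we prove it in higher rank as well.

The proofs in \cite{Dun,KT,AVP} apply volume rigidity at a Zariski dense set of characters that extend to closed manifolds or orbifolds. A given subvariety need not contain any such character. We therefore follow the plan of \cite{Gui} and work near one hyperbolic structure. Two representations with the same peripheral holonomy have a relative volume, which we compute with Thurston's smeared simplices \cite[Chapter 6]{Thu}. In infinite volume the smeared cycle has infinite mass. However, the simplices of size $R$ that can distinguish the two representations have mass $O(R)$, and for the hyperbolic holonomy each is within $O(e^{-\alpha R})$ of being maximal. This is enough to show that a representation close to the holonomy has strictly more volume than any other with the same boundary character. The representations without this property form a constructible set, so the conclusion spreads to a Zariski neighborhood. Two points of that neighborhood cannot lie in the same fiber, since each would have more volume than the other.

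\subsection{Examples}
Our result applies, for instance, to a bending curve through a hyperbolic structure, or to a component through it of the locus where some traces are held fixed. Such statements do not follow formally from birationality and local rigidity. The map $(x,y)\mapsto(x,xy,y^2)$ is birational onto its image and is an immersion at $(0,1)$, yet it has degree two on the line $x=0$.

The orientation matters. If $M$ has a hyperbolic metric with totally geodesic boundary, then its character and the complex conjugate character are distinct and agree on $\partial M$.

The center of $G$ also matters. Let $M$ be the punctured torus bundle with fiber group $\langle a,b\rangle$ and monodromy $\phi\psi^{-1}$, where $\phi(a,b)=(a,a^2b)$ and $\psi(a,b)=(ab^{-2},b)$. An ${\rm SL}_2\CC$-character $(x,y,z)=(\tr a,\tr b,\tr ab)$ of the fiber is invariant exactly when $xz=2y$ and $y(xy-z)=2x$. For $x\neq0$ this is the irreducible curve $x^2y^2=2x^2+2y^2$. At most two components of $\chi(M,{\rm SL}_2\CC)$ dominate this curve, and they contain the lifts of the holonomy. They are permuted by the four homomorphisms $\pi_1M\to\{\pm1\}$ that are trivial on the boundary, which change the signs of $x$ and $y$. So the peripheral map has degree at least two on each.

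\subsection{Outline}
Section \ref{sec:background} sets up the tools. Subsections \ref{sub:char} and \ref{sub:flags} recall character varieties and the volume of four flags. Subsection \ref{sub:relvol} defines relative volume and computes it by smearing, and Subsection \ref{sub:variation} shows that it is a constructible function. Section \ref{sec:proof} proves local injectivity and volume rigidity, and deduces the theorem below and a corollary on trace fields. The closing remarks discuss the groups that we cannot treat.

Let $\iota:\PSLC\to\PGL$ be the irreducible representation, $n\geq2$. Its image lies in ${\rm PSp}_n\CC$ for $n$ even, in ${\rm SO}_n\CC$ for $n$ odd, and in $G_2$ for $n=7$. We call a representation, or its character, \emph{Kleinian} if it is the composition of $\iota$ with the holonomy of a complete hyperbolic structure on the interior of $M$ compatible with the orientation. We assume throughout that $\pi_1M$ is nonabelian, since otherwise a boundary component carries all of $\pi_1M$.

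\begin{maintheorem}
Let $M$ be a compact oriented hyperbolizable $3$-manifold with nonempty boundary, and let $G$ be $\PGL$, ${\rm PSp}_{2m}\CC$, ${\rm SO}_{2m+1}\CC$ or $G_2$. There is a Zariski open subset of $\chi(M,G)$ that contains every Kleinian character and on which $i_*$ is injective. In particular, $i_*$ is a birational isomorphism onto its image on every irreducible subvariety of $\chi(M,G)$ that passes through a Kleinian character.
\end{maintheorem}

\section{Background}\label{sec:background}

\subsection{Character variety}\label{sub:char}
We refer to \cite{Sik} for character varieties. Put $\Gamma=\pi_1M$. Then $\chi(M,G)={\rm Hom}(\Gamma,G)/\!/G$, and $\chi(\partial M,G)$ is the product of the character varieties of the boundary components. Representations take values in $\PGL$ unless we say otherwise.

A representation is \emph{irreducible} if it preserves no proper nonzero subspace of $\CC^n$. This is a Zariski open condition, and such representations are stable for the conjugation action. Hence any representation with the same character as an irreducible one is conjugate to it. Also, an invariant Zariski open set of irreducible representations has Zariski open image in the character variety.

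A representation of $\ZZ^2$ is triangularizable exactly when the lifts to ${\rm SL}_n\CC$ of its generators commute. This condition is open and closed, and depends only on the character. The joint eigenvalues can be placed on the diagonal in any order. So two triangularizable representations with the same character can be conjugated to upper triangular ones with the same diagonal part.

Let $\rho_0$ be Kleinian, with hyperbolic manifold $N=\Gamma\backslash\HH$. We identify $M$ with a compact core of $N$ whose complement is a collar. The tori of $\partial M$ bound rank two cusps. We write $E\subset N$ for the union of the remaining closed ends, so that $N\setminus E$ has finite volume. If $\Sigma\subset\partial M$ has genus at least two, then by the loop theorem the image of $\pi_1\Sigma$ in $\Gamma$ is the group of a compression body of the same genus. It is nonabelian, hence Zariski dense in $\PSLC$, so $\rho_0|_{\pi_1\Sigma}$ is irreducible. Since $\Gamma$ has no elliptic elements, the lifts of every $\rho_0(\gamma)$ have nonzero trace.

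\subsection{The volume of four flags}\label{sub:flags}
Normalize the cross-ratio by $[\infty,0,1,z]=z$, and let $D(z)$ be the signed volume of the ideal tetrahedron $(\infty,0,1,z)$. The function $D$ is continuous on $\PP^1$ and attains its maximum $v_3$ only at $\omega=e^{i\pi/3}$. We call a quadruple of points \emph{regular} if its cross-ratio is $\omega$.

Let $\FF$ be the variety of complete flags $F=(F^0\subset\dots\subset F^n)$ in $\CC^n$. Four flags are \emph{generic} if $F_0^{i_0}\oplus\dots\oplus F_3^{i_3}=\CC^n$ whenever $i_0+\dots+i_3=n$. In that case, for each $J=(j_0,\dots,j_3)$ with sum $|J|=n-2$, the spaces $F_a^{j_a+1}$ give four distinct lines in the plane $\CC^n/\sum_aF_a^{j_a}$. Let $z_J$ be their cross-ratio, and put
\[
B(F_0,\dots,F_3)=\sum_{|J|=n-2}D(z_J),\qquad \beta=\binom{n+1}{3}v_3 .
\]
Then $|B|\leq\beta$. The function $B$ is Goncharov's invariant alternating cocycle \cite{Gon}. Bucher, Burger and Iozzi \cite{BBI} showed that its class, the \emph{bounded Borel class}, generates the third continuous bounded cohomology of $\PGL$.

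Identify the dual of $\CC^n$ with the binary forms of degree $n-1$. For $\xi\in\PP^1$, let $\varphi^j(\xi)$ be the annihilator of the forms vanishing to order at least $j$ at $\xi$. This defines the $\iota$-equivariant Veronese map $\varphi:\PP^1\to\FF$. It sends four distinct points to generic flags with every $z_J$ equal to the cross-ratio of the points.

Let $X=\PGL/{\rm PU}_n$, and let $f_0:\HH\to X$ be the $\iota$-equivariant embedding. For $x\in X$, let $\lambda_x$ be the probability measure on $\FF$ invariant under the stabilizer of $x$. The bounded Borel class is represented by the continuous invariant cocycle
\[
\bar B(x_0,\dots,x_3)=\int B\,d\lambda_{x_0}\cdots d\lambda_{x_3}.
\]
For a simplex $\tau$ in $\HH$ and a map $f:\HH\to X$, we write $\bar B(f\tau)$ for its value on the images of the vertices. Let $H={\rm Isom}(\HH)$, with orientation character $\epsilon:H\to\{\pm1\}$. Complex conjugation changes the sign of $B$, so $\bar B(f_0g\tau)=\epsilon(g)\bar B(f_0\tau)$ for $g\in H$.

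Let $x_R(\xi,p)$ be the point at distance $R$ from $p\in\HH$ on the ray towards $\xi\in\PP^1$.

\begin{lem}\label{lem:rate}
Let $(\xi_0,\dots,\xi_3)$ be regular, let $p_0,\dots,p_3\in\HH$, and let $\tau_R$ be the geodesic simplex with vertices $x_R(\xi_a,p_a)$. Then $\beta-\bar B(f_0\tau_R)=O(e^{-\alpha R})$ for some $\alpha>0$.
\end{lem}

\begin{proof}
The measure at the vertex $x_R(\xi_a,p_a)$ is the image of $\lambda_{f_0(p_a)}$ under $\iota$ of a translation of length $R$ towards $\xi_a$. In the standard coordinates on the corresponding big cell centered at $\varphi(\xi_a)$, this map multiplies each coordinate by at most $e^{-R}$. The coordinates are rational functions on $\FF$, so a small positive power of their moduli is integrable. Hence they are all at most $e^{R/2}$ outside a set of exponentially small measure. Thus all but an exponentially small part of the mass lies within $O(e^{-R/2})$ of $\varphi(\xi_a)$. The lemma follows because $B$ is bounded, and is smooth near $(\varphi(\xi_a))_a$, where it equals $\beta$.
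\end{proof}

\subsection{Relative volume}\label{sub:relvol}
A \emph{glued pair} consists of representations $\rho,\rho'$ of $\Gamma$ and, for each boundary component $\Sigma$ of genus at least two, an element of $\PGL$ conjugating $\rho|_{\pi_1\Sigma}$ to $\rho'|_{\pi_1\Sigma}$. These elements identify the two flat $X$-bundles over $E$. Choose continuous sections of these bundles that agree over $E$, and regard them as equivariant maps $f,f':\HH\to X$. As $X$ is contractible, $f$ may be prescribed. The formula
\[
\delta(\sigma)=\bar B(f'\tilde\sigma)-\bar B(f\tilde\sigma)
\]
defines a bounded singular $3$-cocycle on $N$ that vanishes on simplices in $E$. Tori have no bounded cohomology in positive degrees, so $\delta$ has a bounded primitive $\kappa$ on the rank two cusps. Extend $\kappa$ by zero. Then $\delta-d\kappa$ vanishes on simplices contained in any end, and we define
\[
\Vol(\rho',\rho)=\langle\delta-d\kappa,[M,\partial M]\rangle .
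\]

Let $W$ be the double of $M$ along its boundary components of genus at least two. Its boundary is a possibly empty union of tori. The glued pair gives a flat bundle over $W$, and $f,f'$ give a section of it. Orient $W$ like the half that carries $\rho'$. Then $\Vol(\rho',\rho)$ is the Borel invariant of this bundle in the sense of \cite{BBI}: the pullback of the bounded Borel class, viewed in $H^3_b(W,\partial W)\cong H^3_b(W)$ and evaluated on the fundamental class. In particular it does not depend on $f$, $f'$, $\kappa$ or the metric, and it changes sign when the pair is reversed.

Normalize Haar measure on $H$ so that $\{g\in\Gamma\backslash H:gx\in A\}$ has measure $\vol(A)$ for $x\in\HH$ and $A\subset N$.

\begin{lem}\label{lem:smear}
Let $\tau\subset\HH$ be a compact positively oriented geodesic simplex. The set of $g\in\Gamma\backslash H$ for which $g\tau$ comes within distance $1$ of $N\setminus E$ has measure at most $C(1+\operatorname{diam}\tau)$, with $C$ independent of $\tau$. Moreover,
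\[
\int_{\Gamma\backslash H}\epsilon(g)\bigl(\bar B(f'g\tau)-\bar B(fg\tau)\bigr)\,dg=\vol(\tau)\Vol(\rho',\rho).
\]
\end{lem}

\begin{proof}
A geodesic simplex lies within a universal distance of its edges. So $\tau$ is covered by $O(1+\operatorname{diam}\tau)$ balls of a universal radius $r$. The $(r+1)$-neighborhood of $N\setminus E$ has finite volume, which gives the first claim.

For the formula we discretize the smeared cycle in the usual way. Given $0<\eta<1$, choose a $\Gamma$-equivariant Borel map $q:\HH\to\HH$ with locally finite image that moves points by less than $\eta$. Let $\sigma(g)$ be the projection to $N$ of the geodesic simplex spanned by the $q$-images of the vertices of $g\tau$. Then
\[
z_\eta=\int_{\Gamma\backslash H}\epsilon(g)\sigma(g)\,dg
\]
is a locally finite real chain. It is a cycle, because right multiplication by the reflection in a face of $\tau$ preserves the measure, fixes that face and reverses $\epsilon$. So it represents some multiple $t_\eta$ of the fundamental class, and $(\delta-d\kappa)(z_\eta)=t_\eta\Vol(\rho',\rho)$.

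By the first claim, the simplices of $z_\eta$ that meet $N\setminus E$ have finite total mass. Hence the sum $d\kappa(z_\eta)$ converges absolutely, and it vanishes because $z_\eta$ is a cycle. By dominated convergence, $\delta(z_\eta)$ tends to the integral in the statement as $\eta\to0$. Finally, take a $3$-form $\theta$ of integral $1$ supported in the interior of $M$. Then
\[
t_\eta=\int_{z_\eta}\theta\longrightarrow\int_{\Gamma\backslash H}\epsilon(g)\Bigl(\int_{g\tau}\theta\Bigr)dg=\vol(\tau).\qedhere
\]
\end{proof}

\subsection{Volume variation}\label{sub:variation}
We use the following formula of Pitsch and Porti \cite{PP}. Consider a smooth path of ${\rm SL}_m\CC$-representations of a cusped hyperbolic $3$-manifold of finite volume. Suppose that, after a smooth family of conjugations, it sends an oriented basis of the $j$-th cusp group to $\exp\mathsf a_j,\exp\mathsf b_j$, where $\mathsf a_j,\mathsf b_j$ are smooth paths of upper triangular matrices. Then the derivative of the Borel invariant is, up to a normalizing constant,
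\begin{equation}\label{eq:PP}
\sum_j\tr\bigl(\operatorname{Re}\mathsf b_j\operatorname{Im}\dot{\mathsf a}_j-\operatorname{Re}\mathsf a_j\operatorname{Im}\dot{\mathsf b}_j\bigr).
\end{equation}
The formula also applies to $\PGL$, since the adjoint representation multiplies the Borel class by $2n$.

Let $\mathcal D$ be the algebraic set of glued pairs whose restrictions to each boundary torus are triangularizable and have the same character.

\begin{lem}\label{lem:constructible}
The function $\Vol$ takes finitely many values on $\mathcal D$, each on a constructible set.
\end{lem}

\begin{proof}
By Myers \cite{Mye} and Thurston's hyperbolization theorem, we can remove a solid torus from each component of $W$ to obtain a manifold $W'$ whose interior is hyperbolic of finite volume. Solid tori have no bounded cohomology in positive degrees, so restriction to $W'$ preserves the Borel invariant.

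Let $\hat{\mathcal D}$ be the algebraic set that records a point of $\mathcal D$ and, for each torus of $\partial W'$, an element conjugating its holonomy to upper triangular form. We require the two copies of each torus of $\partial M$ to have the same diagonal part. By Subsection \ref{sub:char}, $\hat{\mathcal D}$ surjects onto $\mathcal D$.

Along a smooth path in $\hat{\mathcal D}$, smooth triangular logarithms exist locally, so \eqref{eq:PP} applies. Its terms involve only diagonal entries. The two copies of a torus of $\partial M$ are oppositely oriented, so their terms cancel. The remaining tori have meridians with trivial holonomy and contribute zero. Now partition $\hat{\mathcal D}$ into finitely many smooth connected locally closed subvarieties. The volume is constant on each, and their images in $\mathcal D$ are constructible by Chevalley's theorem.
\end{proof}

\section{Proof of Main theorem}\label{sec:proof}

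We will prove the following more precise statement for $\PGL$.

\begin{theorem}\label{thm:max}
There is a Zariski open set $U\subset\chi(M,\PGL)$ of irreducible characters, containing every Kleinian character, with the following property. If $\chi_\rho\in U$ and $\chi_{\rho'}$ is any other character with $i_*\chi_{\rho'}=i_*\chi_\rho$, then $\rho$ and $\rho'$ can be glued, and $\Vol(\rho',\rho)<0$ for every gluing.
\end{theorem}

We first treat the case where both representations are close to a Kleinian one. This rests on the vanishing theorem of Raghunathan, in the form given by Menal-Ferrer and Porti \cite[Theorem 2.1]{MFP}: on a complete hyperbolic $3$-manifold, every closed $L^2$ one-form with coefficients in ${\rm Sym}^j\CC^2$, $j\geq1$, is exact.

\begin{lem}\label{lem:local}
Let $\rho_k$ and $\rho'_k$ converge to a Kleinian representation $\rho_0$, and suppose that $i_*\chi_{\rho_k}=i_*\chi_{\rho'_k}$. Then $\rho_k$ and $\rho_k'$ are conjugate for large $k$.
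\end{lem}

\begin{proof}
Suppose not. A generating set embeds ${\rm Hom}(\Gamma,\PGL)$ in a power of $\PGL$. After conjugating by elements that tend to $1$, both sequences lie in a submanifold through $\rho_0$ complementary to its orbit. Let $t_k$ be the distance between $\rho_k$ and $\rho'_k$ in a chart. Along a subsequence, $t_k>0$ and $(\rho'_k-\rho_k)/t_k$ converges to a cocycle $u\in Z^1(\Gamma,\mathfrak{sl}_n)$ that is not a coboundary.

Let $\Pi$ be either the group of a boundary component of genus at least two, or the cyclic group generated by a primitive element $\mu$ of a boundary torus. We claim that $u|_\Pi$ is a coboundary. Lift the images of generators of $\Pi$ to ${\rm SL}_n\CC$, so that the lifts $\tilde\rho_k$ and $\tilde\rho'_k$ have the same limit $\tilde\rho_0$. These lifts are simultaneously conjugate for large $k$. Indeed, any discrepancy by a root of unity is eventually trivial, because the limiting traces are nonzero. In the first case the restrictions are irreducible with equal characters. In the second, $\tilde\rho_0(\mu)$ has a single Jordan block, so the two matrices are cyclic and have the same characteristic polynomial.

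Consider the linear maps $T_k(h)=(h\tilde\rho_k(\gamma)-\tilde\rho'_k(\gamma)h)_\gamma$ on $n\times n$ matrices, where $\gamma$ runs over the generators of $\Pi$. Let $T_0$ be their limit. Its kernel has dimension $1$ in the first case and $n$ in the second. In both cases $\dim\ker T_k\geq\dim\ker T_0$. For large $k$ the maps $T_k$ are uniformly injective on a fixed complement $K$ of $\ker T_0$, so $K$ is also a complement of $\ker T_k$. Since $T_k(1)=O(t_k)$, there is $h_k=1+O(t_k)$ in $\ker T_k$. A limit of $(h_k-1)/t_k$ exhibits $u|_\Pi$ as a coboundary, which proves the claim.

On a cusp with group $\langle\mu,\mu'\rangle$ we may therefore assume that $u(\mu)=0$. Then $v=u(\mu')$ is fixed by $\mu$, so it is a sum of highest weight vectors in $\mathfrak{sl}_n=\bigoplus_{j=1}^{n-1}{\rm Sym}^{2j}\CC^2$. On the cusp, $[u]$ is represented by $v\otimes dy$, where $dy$ is the translation invariant form with periods $0$ and $1$. At depth $t$ we have $|v|=O(e^{-t})$ and $|dy|=O(e^t)$, so this form is bounded. Thus $[u]$ has a representative on $N$ that vanishes on $E$ and is bounded on the finite volume set $N\setminus E$. It is $L^2$, hence exact, a contradiction.
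\end{proof}

It remains to control $\rho'$ when only $\rho$ is known to be close to $\rho_0$. We begin with a single tetrahedron. The next lemma appears in \cite{Sav}. We give a proof with the determinant coordinates of \cite{FG}.

\begin{lem}\label{lem:tetra}
Let $(F_{0,k},\dots,F_{3,k})$ be generic quadruples of flags on which $B$ tends to $\beta$, and let $(\xi_0,\dots,\xi_3)$ be regular. Then there are $h_k\in\PGL$ with $h_kF_{a,k}\to\varphi(\xi_a)$ for every $a$. If $h'_k$ has this property for three values of $a$, then $h_k'h_k^{-1}\to1$.
\end{lem}

\begin{proof}
We omit the index $k$. Every $z_J$ tends to $\omega$. Choose bases $v_a^1,\dots,v_a^n$ adapted to the flags $F_a$. For $|I|=n$, let $\Delta_I$ be the determinant formed by the first $i_a$ vectors of each basis. Define $\Delta_I^\infty$ in the same way for the flags $\varphi(\xi_a)$. Let $q_I$ be the class of $\Delta_I/\Delta^\infty_I$ in the group of sequences in $\CC^*$ modulo those tending to $1$.

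Let $e_0,\dots,e_3$ be the standard basis of $\ZZ^4$. Up to signs depending only on $J$, the numbers $z_J$ and $1-z_J$ are ratios of the three products $\Delta_{J+e_a+e_b}\Delta_{J+e_c+e_d}$ with $\{a,b,c,d\}=\{0,1,2,3\}$. Hence
\[
q_{J+e_a+e_c}\,q_{J+e_b+e_d}=q_{J+e_a+e_d}\,q_{J+e_b+e_c}.
\]
This says that for $|K|=n-1$ the ratio $q_{K+e_a}/q_{K+e_b}$ depends only on $(K_a,K_b)$. Call it $r_{ab}(K_a,K_b)$. Then $r_{ab}(s,t)r_{bc}(t,u)=r_{ac}(s,u)$ whenever $s+t+u\leq n-1$. Rescale the vectors $v_a^1$ so that all $r_{ab}(0,0)=1$. Now $r_{ab}(s,0)$ is independent of $b$, and we rescale $v_a^{s+1}$ to make it $1$. Then $r_{ab}(s,t)=r_{ac}(s,0)/r_{bc}(t,0)=1$, so all the $q_I$ are equal. After a common rescaling, $\Delta_I\to\Delta_I^\infty$ for all $I$.

Use the basis $w_s\in F_0^s\cap F_1^{n-s+1}$ with $w_s\equiv v_0^s$ modulo $F_0^{s-1}$. In this basis, the minor of $(v_2^1,\dots,v_2^u)$ in rows $s+1,\dots,s+u$ is $\pm\Delta_{(s,t,u,0)}/\Delta_{(s+u,t,0,0)}$, where $t=n-s-u$. Adding earlier columns to later ones, we make the matrix of $v_2^1,\dots,v_2^n$ lower triangular. Its entry in position $(s+u,u)$ occurs linearly in the minor above, and its coefficient is a minor of the same kind, or $1$. The other entries involved lie in earlier columns or higher in the same column. By induction, all entries converge to those for the Veronese flags. The same holds for $F_3$. So we may take $h_k$ to send $(w_s)$ to the corresponding basis for the Veronese flags.

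For the last claim, the lines $F_0^s\cap F_1^{n-s+1}$ and $F_2^1$ form a projective frame that depends continuously on a generic triple $(F_0,F_1,F_2)$.
\end{proof}

To compare tetrahedra that are not adjacent, we need an asymptotic form of the fact that a measurable map preserving equilateral triangles is affine. From now on $P$ is a manifold with a smooth positive probability measure. We regard $\ell=(z,p)\in\CC\times P$ as the point $z$ with a label $p$. Almost everywhere refers to the Lebesgue class on the relevant space of labeled configurations.

\begin{lem}\label{lem:affine}
Let $u_k:\CC\times P\to\CC$ be measurable, with $u_k(\ell)\neq u_k(\ell')$ for almost every pair. Put
\[
t_k(\ell_0,\ell_1,\ell_2)=\frac{u_k(\ell_2)-u_k(\ell_0)}{u_k(\ell_1)-u_k(\ell_0)}.
\]
Suppose that $t_k\to\omega$ on almost every labeled triangle $(z,z+w,z+\omega w)$. Then $t_k$ converges to $(z_2-z_0)/(z_1-z_0)$ locally in measure on $(\CC\times P)^3$.
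\end{lem}

\begin{proof}
For almost every $(z,w)$ and almost every labeling of the lattice $z+\frac1m\ZZ[\omega]w$, the hypothesis holds on all its triangles. Passing from each triangle to its neighbors gives, for each $\zeta\in\QQ(\omega)\setminus\{0,1\}$,
\begin{equation}\label{eq:rational}
t_k\to\zeta\quad\text{on almost every labeled triple }(z,z+w,z+\zeta w).
\end{equation}

Let $\mathbb D$ be the unit disc, and give $\mathbb D\times P$ the product probability measure. Rescale $u_k$ so that $1$ is a median of $|u_k(\ell)-u_k(\ell')|$ on $(\mathbb D\times P)^2$. By Fubini's theorem we can then translate $u_k$ so that $S_k=\{\ell\in\mathbb D\times P:|u_k(\ell)|\leq1\}$ has measure at least $1/2$. We claim that for each $r$ there is $C_r$ such that
\begin{equation}\label{eq:bounded}
\limsup_k|u_k(\ell)|\leq C_r\quad\text{for almost every }\ell=(z,p)\text{ with }|z|\leq r.
\end{equation}

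Choose distinct rationals $\zeta_1,\zeta_2,\zeta_3$ near $1$. Let $y$ be uniformly distributed in $\mathbb D$, and let $\ell_i$ be the point $z+\zeta_i(y-z)$ with an independent random label. If the $\zeta_i$ are close enough to $1$, depending only on $r$, then each $\ell_i$ lies in $S_k$ with probability at least $2/5$. So at least two of them do with probability at least $1/10$. For almost every $\ell$, \eqref{eq:rational} gives $t_k(\ell_i,\ell_j,\ell)\to\zeta_i/(\zeta_i-\zeta_j)$ almost surely. Hence, for each large $k$, some outcome has $\ell_i,\ell_j\in S_k$ and $t_k(\ell_i,\ell_j,\ell)$ within $1$ of its limit. Then $|u_k(\ell)|\leq1+2|t_k(\ell_i,\ell_j,\ell)|$, which proves \eqref{eq:bounded}.

Combining \eqref{eq:bounded} with \eqref{eq:rational} for an integer $\zeta=m\geq2$, we get
\begin{equation}\label{eq:lip}
\limsup_k|u_k(\ell)-u_k(\ell')|\leq 2C_{r+1}/m
\end{equation}
for almost every labeled pair with $|z|\leq r$ and $|z-z'|\leq1/m$.

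Now choose $(z,w)$ and a labeling $(\ell_\zeta)$ of the dense set $z+\QQ(\omega)w$ outside a null set. We may assume that \eqref{eq:rational} and \eqref{eq:bounded} hold on this set, and that \eqref{eq:lip} holds for each $\ell_\zeta$ and almost every $\ell'$. Every subsequence has a further subsequence along which $u_k(\ell_0)$ and $u_k(\ell_1)$ converge. Along it, $u_k$ converges to a complex affine function of the point: on the $\ell_\zeta$ by \eqref{eq:rational}, and then almost everywhere by \eqref{eq:lip}. The median normalization makes this function nonconstant, and the lemma follows.
\end{proof}

Put $\Lambda=\PP^1\times P$, and let $\mathcal T\subset\Lambda^4$ be the manifold of labeled regular quadruples.

\begin{lem}\label{lem:veronese}
Let $F_k:\Lambda\to\FF$ be measurable maps that send almost every element of $\Lambda^4$, and almost every element of $\mathcal T$, to generic flags. Suppose that $B\circ F_k\to\beta$ almost everywhere on $\mathcal T$. Then, along a subsequence, there are $h_k\in\PGL$ with $h_kF_k^1(\xi,p)\to\varphi^1(\xi)$ almost everywhere.
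\end{lem}

\begin{proof}
Let $J=(n-2,0,0,0)$. Fix $\ell_0=(\xi_0,p_0)$ and a coordinate with $\xi_0=\infty$. Let $u_k(\ell)$ be the image of $F_k^1(\ell)$ in the affine line obtained by removing $F_k^{n-1}(\ell_0)$ from $\PP(\CC^n/F_k^{n-2}(\ell_0))$. Then $t_k(\ell_1,\ell_2,\ell_3)$ is the cross-ratio $z_J$ of the flags $F_k(\ell_0),\dots,F_k(\ell_3)$. So Lemma \ref{lem:affine} applies for almost every $\ell_0$. By Fubini's theorem the resulting convergence in measure holds on $\Lambda^4$. After passing to a subsequence,
\begin{equation}\label{eq:cross}
z_J(F_k(\ell_0),\dots,F_k(\ell_3))\to[\xi_0,\xi_1,\xi_2,\xi_3]\quad\text{almost everywhere on }\Lambda^4.
\end{equation}

Choose $g\in\PSLC$ and a labeling $(\ell_\zeta)$ of the points $g\zeta$, $\zeta\in\ZZ[\omega]\cup\{\infty\}$, outside a null set. Then $B\circ F_k\to\beta$ on each positively ordered tetrahedron formed by $\infty$ and a lattice triangle. Since $\PSLC$ is transitive on triples, we may also assume that \eqref{eq:cross} holds for any three distinct $\ell_\zeta$ and almost every fourth point. As in \cite{BBI,Sav}, we apply Lemma \ref{lem:tetra} to one tetrahedron and then successively to its neighbors. This gives $h_k$ with $h_kF_k(\ell_\zeta)\to\varphi(g\zeta)$ for all $\zeta$.

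For almost every $\ell=(\xi,p)$ and every $\zeta$, it now follows from \eqref{eq:cross} that
\[
h_k\bigl(F_k^{n-2}(\ell_\zeta)+F_k^1(\ell)\bigr)\longrightarrow\varphi^{n-2}(g\zeta)+\varphi^1(\xi).
\]
The hyperplane on the right is the annihilator of the form $(x-g\zeta)^{n-2}(x-\xi)$. As $\zeta$ varies, these forms span all forms vanishing at $\xi$. So the only possible limit point of $h_kF_k^1(\ell)$ is $\varphi^1(\xi)$.
\end{proof}

We can now prove the volume rigidity statement that we need. It assumes no compactness of the sequence $\rho_k'$.

\begin{lem}\label{lem:rigidity}
Let $(\rho_k,\rho_k')$ be glued pairs such that $\rho_k$ converges to a Kleinian representation $\rho_0$ and $\liminf_k\Vol(\rho_k',\rho_k)\geq0$. Then a subsequence of $\rho_k'$ converges to $\rho_0$ after conjugation.
\end{lem}

\begin{proof}
Choose a continuous $\psi\geq0$ on $\HH$ whose $\Gamma$-translates form a locally finite partition of unity. Let $f_k(x)$ be the center of mass in $X$ of the points $\rho_k(\gamma)f_0(\gamma^{-1}x)$ with weights $\psi(\gamma^{-1}x)$. Then $f_k$ is continuous and $\rho_k$-equivariant, and $f_k\to f_0$ pointwise. Choose $f'_k$ agreeing with $f_k$ over $E$.

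Fix a regular quadruple $(\xi_a)$, points $p_a\in\HH$ and a compact set $K\subset\Gamma\backslash H$. Let $\tau_R$ be as in Lemma \ref{lem:rate}. It is positively oriented for large $R$. Let $A_R$ be the union of $K$ and the set of $g$ for which $g\tau_R$ meets $N\setminus E$. By Lemma \ref{lem:smear}, $A_R$ has measure $O(R)$ and
\[
\int_{A_R}\bigl(\beta-\epsilon(g)\bar B(f_k'g\tau_R)\bigr)dg
=\int_{A_R}\bigl(\beta-\epsilon(g)\bar B(f_kg\tau_R)\bigr)dg-\vol(\tau_R)\Vol(\rho_k',\rho_k).
\]
The integrands lie in $[0,2\beta]$. As $k\to\infty$, the one on the right tends to $\beta-\bar B(f_0\tau_R)$. By Lemma \ref{lem:rate},
\begin{equation}\label{eq:defect}
\limsup_k\int_K\bigl(\beta-\epsilon(g)\bar B(f_k'g\tau_R)\bigr)dg=O(Re^{-\alpha R}).
\end{equation}

Lift $f'_k$ to a $\rho_k'$-equivariant Borel map $\hat f_k:\HH\to\PGL$. Take $P=\HH\times\FF$, with the ${\rm PU}_n$-invariant measure on $\FF$, and put
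\[
F_{k,R}(\xi,p,\phi)=\hat f_k(x_R(\xi,p))\,\phi .
\]
This map is $\rho'_k$-equivariant for the action $\gamma(\xi,p,\phi)=(\gamma\xi,\gamma p,\phi)$. It satisfies the genericity hypotheses of Lemma \ref{lem:veronese}, since the labels $\phi$ vary independently. Parametrize $\mathcal T$ by the quadruples $(g\xi_a,gp_a,\phi_a)_a$ with $g\in\PSLC$. The average of $B\circ F_{k,R}$ over the $\phi_a$ is $\bar B(f_k'g\tau_R)$. Put smooth positive probability measures on the variables $g$ and $p_a$. Since $K$ and the $p_a$ were arbitrary and the integrands are bounded, \eqref{eq:defect} gives
\[
\lim_{R\to\infty}\limsup_k\int_{\mathcal T}(\beta-B\circ F_{k,R})=0.
\]

Set $F_k=F_{k,R_k}$, where $R_k\to\infty$ slowly enough. Along a subsequence, $B\circ F_k\to\beta$ almost everywhere on $\mathcal T$. Let $h_k$ be given by Lemma \ref{lem:veronese}. For $\gamma\in\Gamma$, the element $h_k\rho_k'(\gamma)h_k^{-1}$ sends $h_kF_k^1(\ell)$ to $h_kF_k^1(\gamma\ell)$. For almost every $\ell=(\xi,p,\phi)$, these lines tend to $\varphi^1(\xi)$ and $\rho_0(\gamma)\varphi^1(\xi)$. Any $n+1$ distinct points of the curve $\varphi^1$ form a projective frame, so $h_k\rho_k'(\gamma)h_k^{-1}\to\rho_0(\gamma)$.
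\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:max}]
Let $\mathcal B$ be the set of representations $\rho$ that belong to a glued pair $(\rho,\rho')\in\mathcal D$ with $\rho'$ not conjugate to $\rho$ and $\Vol(\rho',\rho)\geq0$. It is conjugation invariant, and it is constructible by Lemma \ref{lem:constructible} and Chevalley's theorem. So its Zariski closure $\overline{\mathcal B}$ equals its closure in the usual topology.

Suppose that $\overline{\mathcal B}$ contains a Kleinian representation $\rho_0$. Take $\rho_k\in\mathcal B$ converging to $\rho_0$, with partners $\rho_k'$. By Lemma \ref{lem:rigidity} we may assume that $\rho'_k\to\rho_0$. By Lemma \ref{lem:local}, $\rho_k$ and $\rho_k'$ are then eventually conjugate, a contradiction.

Consider the representations outside $\overline{\mathcal B}$ that are irreducible on $\Gamma$ and on each boundary component of genus at least two, and triangularizable on each boundary torus. They form an invariant Zariski open set containing every Kleinian representation. Let $U$ be its image. If $\chi_\rho\in U$ and $i_*\chi_{\rho'}=i_*\chi_\rho$, then by Subsection \ref{sub:char} the two can be glued, and every gluing lies in $\mathcal D$. Since $\rho\notin\mathcal B$, either they are conjugate or $\Vol(\rho',\rho)<0$.
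\end{proof}

\begin{proof}[Proof of Main Theorem]
If two distinct points $\chi_\rho,\chi_{\rho'}$ of $U$ had the same image, then both $\Vol(\rho',\rho)$ and its negative would be negative. This proves injectivity for $\PGL$.

Each of the other groups $G$ is the stabilizer in $\PGL$ of a line $L$ in a space $V$. Here $V$ is $\Lambda^2\CC^n$ for $n$ even, ${\rm Sym}^2\CC^n$ for $n$ odd, and $\Lambda^3\CC^7$ for $G_2$. Under $\iota$, the space $V$ splits into irreducible summands of odd dimension, exactly one of which is trivial. For $G_2$ the dimensions are $13,9,7,5,1$. Hence a Kleinian representation preserves no plane in $V$. This is a Zariski open condition, and we shrink $U$ so that it holds throughout.

Take two $G$-representations whose characters lie in the preimage of $U$ in $\chi(M,G)$ and agree on $\partial M$. By the first paragraph they have the form $\rho$ and $h\rho h^{-1}$ with $h\in\PGL$. Then $\rho$ preserves both $L$ and $h^{-1}L$. So these lines coincide, and $h\in G$. Thus $i_*$ is injective on the preimage of $U$.

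Finally, an irreducible subvariety through a Kleinian character meets this open set in a dense open subset. In characteristic zero, a generically injective map is birational onto its image \cite[Lecture 7]{Har}.
\end{proof}

Since the subvariety is arbitrary, we obtain a statement about each individual Kleinian group. Call $\gamma\in\Gamma$ \emph{peripheral} if it is freely homotopic into $\partial M$.

\begin{cor}
For every complete hyperbolic structure on the interior of $M$, with holonomy $\rho:\Gamma\to\PSLC$,
\[
\overline{\QQ}\bigl(\tr^2\rho(\gamma):\gamma\in\Gamma\bigr)=\overline{\QQ}\bigl(\tr^2\rho(\gamma):\gamma\text{ peripheral}\bigr).
\]
\end{cor}

\begin{proof}
Squared traces separate the points of a $\PSLC$-character variety \cite{HP}. So an automorphism of $\CC$ fixes such a point exactly when it fixes its squared traces. The two fields are therefore generated over $\overline\QQ$ by the coordinates of $\chi_\rho$ and of $i_*\chi_\rho$. Let $Z$ be the smallest closed subvariety defined over $\overline\QQ$ that contains $\chi_\rho$. It is irreducible, and the two fields are the function fields over $\overline\QQ$ of $Z$ and of its image. The extension has degree one by the Main Theorem.
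\end{proof}

\noindent\textbf{Remarks}
\begin{enumerate}
\item Agol and Vargas Pallete suggest in their introduction that volume rigidity should extend to representations with discrete and faithful boundary holonomy. Theorem \ref{thm:max} gives such a statement whenever the boundary character is that of a complete hyperbolic structure on $M$. It also shows that a generic character in the main component, discrete or not, is the unique volume maximizer in its fiber of $i_*$, even when that fiber meets other components.

\item The natural full statement is the Main Theorem for every adjoint complex simple group, with $\iota$ the principal embedding. We have not proved it for the types $D_m$ with $m\geq4$, $E_6$, $E_7$, $E_8$ and $F_4$. For these groups the principal $\mathfrak{sl}_2$ acts reducibly in every nontrivial representation, so the bound $|B|\leq\beta$ is not sharp at the principal representation. Our argument would need a sharp substitute for that bound, together with Lemma \ref{lem:tetra}. See \cite{DlC} for the related problem of computing the Gromov norm of the Borel class.
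\end{enumerate}

\end{document}
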